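\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\thetheorem}{1.\arabic{theorem}}

\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}

\begin{document}

\title[The Gaussier--Merker theorem on tubes]{A short proof of the
Gaussier--Merker theorem on nonalgebraizable tubes in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 32V40. Secondary: 32V25, 32H02}

\begin{abstract}
Let $v=\varphi(y)$ be a real analytic tube in $\C^n$, of CR dimension $m$
and of any codimension. We prove that if it is locally algebraizable, then
any $m+1$ partial derivatives of positive order of the components of
$\varphi$ are algebraically dependent. This contains the main theorem of
Gaussier and Merker on strong tubes. The proof, which fits on one page, is
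a direct form for tubes of an obstruction due to Zaitsev: we make the
algebraizing map tangent to the identity to high order, perform one
substitution, and compare Taylor coefficients. We also show by an example
that the restatement of the Gaussier--Merker theorem in terms of first and
second derivatives requires an assumption on the Hessian.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{\S1.~Introduction}

Let $n=m+d$ with $m,d\geq 1$, and let $t=(z,w)=(x+iy,u+iv)\in\C^m\times\C^d$.
A real analytic {\it tube} through the origin is a submanifold
\begin{equation}\tag{1.1}
M:\qquad v_j=\varphi_j(y),\qquad j=1,\dots,d,
\end{equation}
where $\varphi=(\varphi_1,\dots,\varphi_d)$ is real analytic near
$0\in\R^m$ and $\varphi(0)=0$. It is {\it locally algebraizable} at the
origin if a local biholomorphism fixing $0$ carries it onto a submanifold
defined by real (Nash) algebraic functions. This does not force $\varphi$ to
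be algebraic: the substitution $z'=e^{-iz/2}-1$ turns $v=e^y-1$ into
$v=|z'+1|^2-1$. It does force $\varphi$ to satisfy algebraic differential
equations, such as $\varphi_{yy}=\varphi_y$ in this example. Our purpose is
to derive these equations by an elementary computation.

\subsection*{1.1.~Earlier work on the question}
A nonminimal hypersurface which is not locally algebraizable comes from the
work of Ebenfelt [Eb1996], see [BER2000]. The first strongly pseudoconvex
example, ${\rm Im}\,w=e^{|z|^2}-1$, is due to Huang, Ji and Yau [HJY2001],
who used Cartan-type invariants. Forstneri\v c [Fo2004] showed that
nonalgebraizability is generic in the sense of Baire.

Gaussier and Merker [GM2004] found an obstruction, valid in every
codimension, for minimal and finitely nondegenerate {\it strong tubes},
that is, tubes whose only infinitesimal CR automorphisms are the real
translations. Their proof first shows that the automorphisms of the
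algebraic model form a local algebraic Lie group, by means of reflection
identities iterated along Segre chains. It then straightens $n$ commuting
families of automorphisms algebraically.

Two later works are closer to this note. Zaitsev [Za2008] obtained
obstructions from relations among the derivatives of a defining function
along the Segre variety of a single point. In Appendix~A of that paper he
applied this method to the algebraizability of arbitrary generic
submanifolds, with none of the hypotheses of [GM2004]. Gregorovi\v c and
Kossovskiy [GK2024, \S3] proved, from the transformation rule for
$2$-jets, that the second order system attached to an algebraizable Levi
nondegenerate hypersurface is algebraic in the first derivatives. For
tubes, this gives the Levi nondegenerate hypersurface case of the theorem
of Gaussier and Merker.

\subsection*{1.2.~Statement of the results}
By a {\it derivative of $\varphi$} we always mean a function
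$\partial_y^\beta\varphi_j$ with $1\leq j\leq d$, $\beta\in\N^m$ and
$|\beta|\geq 1$.

\begin{theorem}
Assume that the tube {\rm (1.1)} is locally algebraizable at the origin.
Let $\psi=(\psi_1,\dots,\psi_m)$ be any $m$-tuple of derivatives of
$\varphi$.
\begin{itemize}
\item[{\bf (1)}]
Any $m+1$ derivatives of $\varphi$ are algebraically dependent over $\R$.
\item[{\bf (2)}]
If the Jacobian determinant of $\psi$ is not identically zero, then every
derivative of $\varphi$ is algebraic over $\R(\psi_1,\dots,\psi_m)$. In
particular, if the Hessian determinant of $\varphi_j$ is not identically
zero, then each $\partial^2_{y_ky_l}\varphi_j$ is an algebraic function of
$\partial_{y_1}\varphi_j,\dots,\partial_{y_m}\varphi_j$.
\item[{\bf (3)}]
If $\psi$ has rank $m$ at the origin and $y=\psi'(y')$ denotes the local
inverse of $y'=\psi(y)$, then all the functions
$\partial_{y_k'}\psi_l'(y')$, $1\leq k,l\leq m$, are real algebraic.
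\end{itemize}
\end{theorem}

The main theorem of Gaussier and Merker [GM2004, Theorem~1.1] is statement
{\bf (3)} under the further assumptions that $M$ is minimal, finitely
nondegenerate and a strong tube. Finite nondegeneracy amounts to the
existence of a map $\psi$ of rank $m$ (see \S2.2). The other two
assumptions will play no role.

The idea of working along one Segre variety is Zaitsev's. Statement
{\bf (1)} should be regarded as the tube case of his obstruction, and we
claim no priority for the removal of the hypotheses. What we contribute is
the short route to the theorem. After the familiar device of composing the
algebraizing map with the inverse of its Taylor polynomial, the derivatives
of $\varphi$ are given by the closed formula (3.5) below. We need no
automorphisms, no associated differential system, no transformation rule
for jets and no induction.

In [GM2004], each application of the theorem requires a check that the tube
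is strong, and for the explicit examples this is done by computer algebra.
With Theorem~1.1 the check can be omitted. As an illustration we recover
the theorem of [HJY2001].

\begin{corollary}
The hypersurface ${\rm Im}\,w=e^{|z|^2}-1$ in $\C^2$ is nowhere locally
algebraizable.
\end{corollary}

One point in the statement of [GM2004, Theorem~1.1] needs care. Its last
sentence offers, as an equivalent conclusion, that the second derivatives
of $\varphi_j$ are algebraic functions of its first derivatives. The
justification given there (Lemma~3.3) treats the case $\psi=\nabla\varphi$,
as does the abstract of that paper, and this case is covered by {\bf (2)}.
In general one must use $\psi$ in place of the first derivatives, as in
{\bf (2)}, because the unrestricted sentence is false.

\begin{proposition}
There is a real algebraic strong tube $v=\varphi(y_1,y_2)$ in $\C^3$,
minimal and finitely nondegenerate at the origin, for which
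$\partial^2_{y_1y_1}\varphi$ is neither a function of $\nabla\varphi$ nor
algebraic over $\R(\partial_{y_1}\varphi,\partial_{y_2}\varphi)$.
\end{proposition}

\subsection*{1.3.~Plan of the paper}
Standard facts are collected in \S2. Theorem~1.1 is proved in \S3, using
only \S2.1. Corollary~1.2 and Proposition~1.3 are proved in \S4. The other
theorems of [GM2004], on automorphism groups and on rigid hypersurfaces,
are neither used nor reproved here.

\section*{\S2.~Preliminaries}

\subsection*{2.1.~Algebraic functions}
Let $\K=\R$ or $\C$. A $\K$-analytic germ $A(\zeta)$ in $p$ variables is
{\it algebraic} if $R(\zeta,A(\zeta))\equiv 0$ for some nonzero polynomial
$R$. Algebraic germs are preserved by rational operations with nonvanishing
denominators, by differentiation, by composition, by complexification and
by the implicit function theorem [BER1999, Chapter~V]. Any $p+1$ of them
are algebraically dependent over $\K$, since they lie in an algebraic
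extension of $\K(\zeta_1,\dots,\zeta_p)$.

We use the same letter for a real analytic germ and its holomorphic
extension. For a holomorphic germ $F$ at $0$ we put
$\overline F(t):=\overline{F(\bar t)}$.

\subsection*{2.2.~Finite nondegeneracy of tubes}
Put $\rho_j:=v_j-\varphi_j(y)$ and let
$\overline L_1,\dots,\overline L_m$ be the $(0,1)$ vector fields tangent to
$M$ which project onto $\partial_{\bar z_1},\dots,\partial_{\bar z_m}$. By
definition, $M$ is {\it finitely nondegenerate} at $0$ if the vectors
$\overline L^{\beta}\nabla_t\rho_j(0)$ span $\C^n$. Here
$2i\nabla_t\rho_j=(-\nabla\varphi_j,e_j)$, where $(e_j)$ is the standard
basis of $\C^d$, and $\overline L_k$ acts on functions of $y$ as
$\frac i2\partial_{y_k}$. So the condition says that the gradients at $0$
of the derivatives of $\varphi$ span $\R^m$. Equivalently, some $m$-tuple
$\psi$ of derivatives has rank $m$ at $0$.

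\section*{\S3.~Proof of Theorem~1.1}

Fix $m+1$ derivatives of $\varphi$, and let $N$ be the largest of their
orders. We prove {\bf (1)} in two steps, and then deduce {\bf (2)} and
{\bf (3)}.

\subsection*{3.1.~First step: normalization of the equivalence}
Let $H$ be a local biholomorphism fixing $0$ such that $H(M)$ is real
algebraic, and let $P$ be its Taylor polynomial of degree $N$ at $0$. The
map $\Phi=(f,g):=P^{-1}\circ H$, with values in $\C^m\times\C^d$, satisfies
\begin{equation}\tag{3.1}
\Phi(t)=t+{\rm O}(|t|^{N+1}).
\end{equation}
The manifold $M':=\Phi(M)=P^{-1}(H(M))$ is real algebraic, because $P$ is a
polynomial map. Since $T_0M'=T_0M$, it is an algebraic graph
$v=\chi(x,y,u)$ with $\partial_u\chi(0)=0$. Solving this equation for $w$,
we write $M'$ as
\begin{equation}\tag{3.2}
w=Q(z,\bar t),\qquad Q(0)=0,\qquad \partial_{\bar w}Q(0)={\rm Id},
\end{equation}
where $Q$ is holomorphic and algebraic near $0\in\C^m\times\C^n$.

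\subsection*{3.2.~Second step: a formula for the derivatives}
Put $\gamma(y):=(y,\varphi(y))$. The points of $M$ are the
$a+i\gamma(b)$ with $a\in\R^n$ and $b\in\R^m$, so the inclusion
$\Phi(M)\subset M'$ reads
\begin{equation}\tag{3.3}
g\big(a+i\gamma(b)\big)=
Q\Big(f\big(a+i\gamma(b)\big),\,\overline\Phi\big(a-i\gamma(b)\big)\Big).
\end{equation}
Both sides are holomorphic in $(a,b)$, so (3.3) holds for small complex $a$
and $b$ as well. For small $y,h\in\C^m$, take $b:=y+h$ and
$a:=i\gamma(y+h)-2i\gamma(y)$. Then
\[
a+i\gamma(b)=2i\big(h,\ \varphi(y+h)-\varphi(y)\big),\qquad
a-i\gamma(b)=-2i\gamma(y).
\]
The first point is ${\rm O}(|h|)$, so by (3.1) the map $\Phi$ moves it only
by ${\rm O}(|h|^{N+1})$. The second point does not depend on $h$. With
$\theta(y):=\overline\Phi(-2i\gamma(y))$, the identity (3.3) therefore
gives
\begin{equation}\tag{3.4}
2i\,\big[\varphi(y+h)-\varphi(y)\big]
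=Q\big(2ih,\theta(y)\big)+{\rm O}(|h|^{N+1}).
\end{equation}
Comparing Taylor coefficients in $h$, we get $Q(0,\theta(y))=0$ and
\begin{equation}\tag{3.5}
\partial_y^\beta\varphi(y)=
(2i)^{|\beta|-1}\,(\partial_z^\beta Q)\big(0,\theta(y)\big),
\qquad 1\leq|\beta|\leq N.
\end{equation}

By (3.2) and the implicit function theorem, the solutions
$(\zeta,\xi)\in\C^m\times\C^d$ of $Q(0,\zeta,\xi)=0$ near $0$ form an
algebraic graph $\xi=\Lambda(\zeta)$. Hence
$\theta(y)=(\eta(y),\Lambda(\eta(y)))$, where $\eta$ consists of the first
$m$ components of $\theta$, and (3.5) becomes
\[
\partial_y^\beta\varphi=A_\beta\circ\eta,\qquad
A_\beta(\zeta):=(2i)^{|\beta|-1}\,
(\partial_z^\beta Q)\big(0,\zeta,\Lambda(\zeta)\big).
\]
The components of the $A_\beta$ are algebraic functions of $m$ variables,
so any $m+1$ of them are annihilated by a nonzero complex polynomial.
Composing with $\eta$, we obtain such a polynomial for the $m+1$ chosen
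derivatives. These are real for real $y$, so the real and imaginary parts
of the polynomial annihilate them too. This proves {\bf (1)}.

\subsection*{3.3.~End of the proof}
If the Jacobian determinant of $\psi$ is not identically zero, the image of
$\psi$ has interior points, so $\psi_1,\dots,\psi_m$ are algebraically
independent. By {\bf (1)}, each derivative of $\varphi$ satisfies a
nontrivial polynomial relation
\begin{equation}\tag{3.6}
R\big(\psi(y),\partial_y^\beta\varphi_j(y)\big)\equiv 0,
\end{equation}
and $R$ must then involve its last variable. This proves {\bf (2)}, the
particular case being $\psi=\nabla\varphi_j$.

If $\psi$ has rank $m$ at $0$, substituting $y=\psi'(y')$ in (3.6) shows
that every $(\partial_y^\beta\varphi_j)\circ\psi'$ is real algebraic. The
entries of the Jacobian matrix $(D\psi)\circ\psi'$ are functions of this
kind. By Cramer's rule, the entries of its inverse $D\psi'$ are real
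algebraic too. This proves {\bf (3)} and Theorem~1.1. \qed

\medskip
\noindent{\it Remark.}
The substitution in \S3.2 has a geometric meaning. The Segre varieties of
$M$ through $0$ are the graphs of $2ih\mapsto
2i[\varphi(y+h)-\varphi(y)]$, parametrized by $y\in\C^m$. Their jets at $0$
are, up to constant factors, the derivatives of $\varphi$ at $y$. The map
$\Phi$ sends them to Segre varieties of $M'$ without changing their
$N$-jets at $0$, and those of $M'$ through $0$ form an algebraic family
with $m$ parameters.

\section*{\S4.~Two explicit hypersurfaces}

\subsection*{4.1.~Proof of Corollary~1.2}
As observed in [GM2004], this hypersurface is a tube near each of its
points $(z_p,w_p)$ with $z_p\neq 0$. Indeed, replacing $(z,w)$ by
$(z_pe^{-iz/2},w_p+w)$ gives the equation
\[
v=\varphi(y):=e^{r}-e^{|z_p|^2},\qquad r:=|z_p|^2e^y.
\]
We have $\varphi_y=re^r$ and $\varphi_{yy}=(1+r)re^r$. So the field
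$\R(\varphi_y,\varphi_{yy})=\R(r,e^r)$ has transcendence degree $2$, and by
Theorem~1.1~{\bf (1)} the hypersurface is not locally algebraizable at
$(z_p,w_p)$. Local algebraizability is an open condition, so it fails at
the points with $z_p=0$ as well. \qed

\subsection*{4.2.~Proof of Proposition~1.3}
We take a tube over a developable surface. Such tubes, and the use of
translations to compute their automorphisms, appear in the work of Fels and
Kaup [FK2008]. Let $q(s):=s^2+s^3+s^7$, and consider near $s=r=0$ the
surface
\[
(y_1,y_2,v)=Y(s,r):=\big(-2sr-q'(s),\ r,\ q(s)-sq'(s)-s^2r\big).
\]
As $q''(0)=2$, the pair $(s,r)$ is an algebraic local coordinate system on
the $y$-plane. The surface is thus an algebraic graph $v=\varphi(y)$ with
$\varphi(0)=0$, and we let $M$ be the tube over it. The vector
$\nu(s):=(s,s^2,-1)$ is orthogonal to $\partial_sY$ and $\partial_rY$,
whence
\[
\nabla\varphi=(s,s^2),\qquad
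\partial^2_{y_1y_1}\varphi=\partial_{y_1}s=-\frac{1}{2r+q''(s)}.
\]
So $\partial^2_{y_1y_1}\varphi$ is not a function of $\nabla\varphi$, and it
is transcendental over
$\R(\partial_{y_1}\varphi,\partial_{y_2}\varphi)=\R(s)$. The map
$\psi=(\partial_{y_1}\varphi,\partial^2_{y_1y_1}\varphi)$ has rank $2$ at
$0$, so $M$ is finitely nondegenerate. Its Levi form at $0$ is nonzero, so
$M$ is minimal. It remains to prove that $M$ is a strong tube.

Let $\mathfrak g$ be the real space of germs at $0$ of infinitesimal CR
automorphisms of $M$. We view them as the holomorphic germs
$X:(\C^3,0)\to\C^3$ such that
\begin{equation}\tag{4.1}
\nu(s)\cdot\Big[X\big(a+iY(s,r)\big)-\overline X\big(a-iY(s,r)\big)\Big]
\equiv 0
\end{equation}
for small $a\in\R^3$, hence for small $a\in\C^3$. Here the dot denotes the
bilinear product. We use the fact that $\mathfrak g$ is finite dimensional
for any real analytic generic submanifold which is minimal and finitely
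nondegenerate at the reference point [BER1999, Theorem~12.5.3].
Differentiating (4.1) in $a$ shows that $\mathfrak g$ is stable under the
operators $\partial_{t_k}$. Since the components of $\nu$ are linearly
independent, the constant elements of $\mathfrak g$ are exactly the real
vectors. We must show that there are no other elements.

\smallskip
\noindent{\it The elements of $\mathfrak g$ are polynomial.}
Putting $a=iY(s,r)$ in (4.1), we see that $\nu(s)\cdot X(2iY(s,r))$ is
independent of $r$. This property extends to the complex span $V$ of
$\mathfrak g$. Suppose that the commuting operators $\partial_{t_k}$ are
not all nilpotent on $V$. Then they have a common eigenvector
$X=e^{\mu\cdot t}c$ in $V$, with $\mu,c\in\C^3\setminus\{0\}$, and
differentiation in $r$ gives
\[
\big(\mu\cdot(-2s,1,-s^2)\big)\,\big(\nu(s)\cdot c\big)\equiv 0.
\]
This is impossible, as both factors are nonzero polynomials in $s$. So the
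$\partial_{t_k}$ are nilpotent on $V$, and $V$ consists of polynomials.

\smallskip
\noindent{\it The elements of $\mathfrak g$ are constant.}
Otherwise, repeated differentiation yields an element $X=Bt+c$ of
$\mathfrak g$ with $B\neq 0$. The columns of $B$ are constant elements of
$\mathfrak g$, so $B$ is real, and (4.1) becomes
$\nu(s)\cdot(BY(s,r)+{\rm Im}\,c)\equiv 0$. Let $p_k(s)$ be the product of
$\nu(s)$ with the $k$-th column of $B$, and let
$p_0(s):=\nu(s)\cdot{\rm Im}\,c$. These four polynomials have degree at
most $2$. The coefficients of $r^1$ and $r^0$ give
\[
p_2=2s\,p_1+s^2p_3,\qquad p_0=q'\,p_1+(sq'-q)\,p_3,
\]
and by subtraction
\[
p_0-p_2=s^2\,(3p_1+2s\,p_3)+s^6\,(7p_1+6s\,p_3).
\]
The left side and the first term on the right have degree at most $5$, so
$7p_1+6s\,p_3=0$. Then $p_0-p_2=-\frac47s^3p_3$, which forces $p_3=0$,
hence $p_1=p_2=0$. Thus $B=0$, a contradiction. So $M$ is a strong tube.
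\qed

\end{document}
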